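\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\eo}{e_{\rm orb}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A numerical criterion for quotients of fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quotient of a fake projective plane by a group of order $d$ has
$K^2=9/d$ and orbifold Euler number $3/d$. We study the converse for
$\Q$-homology projective planes with arbitrary quotient singularities
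whose local orders divide $d$. It holds outside two commensurability
classes of lattices in $PU(2,1)$. It fails in one of these classes: we
construct a counterexample with $d=5$ from a $(5,5)$-elliptic surface.
If some singular point is not a cusp, $d=5$ is the only exception.
\end{abstract}
\maketitle

A {\it $\Q$-homology projective plane} is a normal projective complex
surface whose Betti numbers are those of $\PP^2$. In this paper its
singularities are always quotient singularities. A smooth one other than
$\PP^2$ is a {\it fake projective plane}. Fake projective planes are
quotients of the ball $\B\subset\C^2$ by arithmetic lattices
(\cite{Kl}, \cite{Ye}), and they were classified by Prasad and Yeung
\cite{PY} and by Cartwright and Steger \cite{CS}. The classification shows
that a nontrivial group $G$ of automorphisms of a fake projective plane $X$
is $C_3$, $C_3^2$, $C_7$ or the non-abelian group $7:3$ of order $21$.
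Keum determined the quotients. We call a singular point of type
$\frac13(1,2)$ a {\it cusp}.

\begin{theorem}\cite{K08}\label{keum}
The group $G$ has isolated fixed points, and $X/G$ is a $\Q$-homology
projective plane with the following singular points.
\begin{enumerate}
\item For $G=C_3$, three cusps.
\item For $G=C_3^2$, four cusps.
\item For $G=C_7$, three points of type $\frac17(1,5)$.
\item For $G=7:3$, three cusps and one point of type $\frac17(1,5)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{K12}, which builds on \cite{K06}, is a converse.
It starts from a $\Q$-homology projective plane with one of these four sets
of singularities. The minimal resolution is assumed to be minimal of general
type in (1) and (2), and $(2,3)$- or $(2,4)$-elliptic in (3) and (4). A fake
projective plane is then obtained by one or two cyclic covers.

We ask for a criterion that prescribes neither the singularities nor the
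resolution. Let $Z$ be a $\Q$-homology projective plane with local
fundamental groups $G_p$, and put
$$\eo(Z)=3-\sum_p\Big(1-\frac1{|G_p|}\Big).$$
If $Z=X/G$, then $K_Z$ is ample and $d=|G|$ satisfies
\begin{equation}\tag{$*$}
dK_Z^2=9,\qquad d\,\eo(Z)=3,\qquad |G_p|\ \text{divides}\ d\ \text{for all }p.
\end{equation}
Infinitely many sets of singularities satisfy $(*)$, for instance those of
all quotients of $\PP^2$ by finite groups with isolated fixed points.

We say that an arithmetic lattice in $PU(2,1)$ is {\it hermitian over} a CM
field $l$ if it comes from a hermitian form on $l^3$. The field $\Q(\zeta_5)$
gives the class of Hirzebruch's ball quotient over the complete quadrilateral
\cite{Hi}, and $\Q(\zeta_{12})$ gives the class of the Cartwright--Steger
surface.

\begin{theorem}\label{main1}
Let $Z$ be a singular $\Q$-homology projective plane with $K_Z$ nef which
satisfies $(*)$ for some positive integer $d$. Then $Z=\B/\Gamma$ for an
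arithmetic lattice $\Gamma\cong\pi_1(Z^0)$, and one of the following holds.
\begin{enumerate}
\item $d=3$, and $Z$ has three cusps.
\item $d=9$, and $Z$ has four cusps.
\item $d=7$, and $Z$ has three points of type $\frac17(1,5)$.
\item $d=21$, and $Z$ has three cusps and one point of type $\frac17(1,5)$.
\item $d=5$, the lattice $\Gamma$ is hermitian over $\Q(\zeta_5)$, and the
singularities of $Z$ are
$2\times\frac15(1,4)+\frac15(1,1)$ or $\frac15(1,4)+2\times\frac15(1,2)$.
\end{enumerate}
In the cases $(3)$ and $(4)$, $Z$ is the quotient of a fake projective plane
by $C_7$ and by $7:3$ respectively.

In the cases $(1)$ and $(2)$, $Z$ is the quotient of a fake projective plane
by $C_3$ and by $C_3^2$ respectively, except possibly when both of the
following hold:
\begin{enumerate}
\item[(a)] $H_1(Z,\Z)$ has an element of order $3$;
\item[(b)] $\Gamma$ is hermitian over $\Q(\zeta_{12})$, or $d=3$ and $\Gamma$
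is hermitian over $\Q(\zeta_5)$.
\end{enumerate}
\end{theorem}

One would like $(*)$ to be sufficient without exception. This is false,
because the case (5) occurs.

\begin{theorem}\label{main2}
There is a $\Q$-homology projective plane $Z$ with ample canonical class
and singularities $2\times\frac15(1,4)+\frac15(1,1)$ whose minimal resolution
is a $(5,5)$-elliptic surface. It has $K_Z^2=3\eo(Z)=\frac95$, so it is a
ball quotient satisfying $(*)$. It is not a quotient of a fake projective plane.
\end{theorem}

Thus equality in the orbifold Bogomolov--Miyaoka--Yau inequality does not
characterize the quotients of fake projective planes among $\Q$-homology
projective planes. On the other hand, since no fake projective plane has an
automorphism of order $5$, Theorem \ref{main1} gives an exact criterion.

\begin{corollary}
Let $Z$ be a $\Q$-homology projective plane with a singular point that is not
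a cusp. Then $Z$ is a quotient of a fake projective plane if and only if
$K_Z$ is nef and $(*)$ holds with $d\neq5$.
\end{corollary}

The condition $(*)$ is automatic for several natural classes of singularities.

\begin{theorem}\label{main3}
Let $Z$ be a singular $\Q$-homology projective plane with $K_Z$ nef. Then
$(*)$, and hence the conclusion of Theorem \ref{main1}, holds in each of the
following cases.
\begin{enumerate}
\item Every singular point is a cusp or of type $\frac17(1,5)$.
\item $Z$ has the same singularities as $\PP^2/G$, for a finite group $G$
acting with isolated fixed points.
\item $K_Z^2=3\eo(Z)$, and $Z$ has exactly three singular points, with local
groups of the same order.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) In the first arXiv version of \cite{K12}, the converse for three or four
cusps is stated with no condition on $H_1(Z,\Z)$. The argument given there
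requires that this group have no $3$-torsion; see Remark \ref{gap}. Theorem
\ref{main1} removes this requirement outside the two classes in (b).

(2) Two questions are left open. We do not know whether (a) and (b) can hold
together, nor whether the second set of singularities in the case (5) occurs.
Both are finite problems: the proof shows that $\Gamma$ would have index at
most $288$ in one of finitely many lattices.

(3) The proof of arithmeticity adapts to orbifolds the method of Klingler
\cite{Kl} and Yeung \cite{Ye}. The construction of cyclic covers from a
non-primitive sublattice is Keum's (\cite{K06}, \cite{K12}). For a recent use
of the degree $7$ cover see \cite{APY}. We use the number-theoretic tables of
\cite{PY}, but the proofs of the three theorems do not use the computer
enumeration \cite{CS}.

(4) The surface of Theorem \ref{main2} is related to the ball quotients of
Hirzebruch \cite{Hi} and Livn\'e \cite{Li}. Other ball quotients with isolated
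singularities are studied by Reid and Stover \cite{RS}. We have not found our
example in the literature.
\end{remark}

\bigskip
{\bf Notation}
\begin{itemize}
\item $Z^0$: the smooth locus of $Z$
\item $f:\tilde Z\to Z$: the minimal resolution
\item $\equiv$: numerical equivalence, when applied to divisors
\item $C_n$: the cyclic group of order $n$
\item $\zeta_n$: a primitive $n$-th root of unity
\end{itemize}

\section{Preliminaries}

Let $Z$ be a $\Q$-homology projective plane. Then
$p_g(\tilde Z)=q(\tilde Z)=0$. Write
$f^*K_Z=K_{\tilde Z}+\sum_p\Delta_p$ with $\Delta_p$ supported on $f^{-1}(p)$.

\medskip\noindent{\bf Uniformization Theorem.} (\cite{KNS})
{\it If $K_Z$ is ample and $K_Z^2=3\eo(Z)$, then $Z=\B/\Gamma$ for a cocompact
lattice $\Gamma\subset PU(2,1)$ acting freely outside a discrete set.}

\medskip
In this situation $\Gamma=\pi_1(Z^0)$, and every element of finite order is
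conjugate into some $G_p$.

\begin{lemma}\label{odd}
Assume that $Z$ is singular and satisfies $(*)$. Then $d$ is odd and every
$G_p$ is cyclic. The list of the orders $|G_p|$ is one of
$$(d,d,d);\quad (3,3,3,d/3);\quad (3,3,5,5)\ \text{with }d=45;\quad
(3,3,5,7)\ \text{with }d=315.$$
\end{lemma}

\begin{proof}
We have $K_Z^2=K_{\tilde Z}^2+\sum K_{\tilde Z}\Delta_p$. The divisor
$r_p\Delta_p$ is integral for $r_p=[G_p:G_p\cap SL_2]$. Suppose that $d$ is
even. If $|G_p|$ is odd, then $d/r_p$ is even. If $|G_p|$ is even, then $G_p$
contains $-1$, because it contains no reflection; so $d/r_p$ is even again.
Hence $dK_Z^2$ is even, a contradiction. A subgroup of $GL_2(\C)$ of odd order
is diagonalizable, and it is cyclic if it acts freely outside the origin.

Let $s$ be the number of singular points. Then
$$3-s+\sum_p\frac1{|G_p|}=\frac3d,\qquad 3\le |G_p|\le d.$$
The left side exceeds $1$ if $s\le2$ and is negative if $s\ge5$. If $s=3$, all
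the orders equal $d$. If $s=4$, then $\sum1/|G_p|>1$, and the odd solutions
are those listed.
\end{proof}

From now on in this section, $p$ is of type $\frac1{n_p}(1,q_p)$. For a point
of type $\frac1n(1,q)$, let $n/q=[b_1,\dots,b_r]$ be the Hirzebruch--Jung
continued fraction, and let $0<q'<n$ be the inverse of $q$ modulo $n$. Then
$\Delta_p^2=2r+2-\sum b_j-(q+q'+2)/n$. With Noether's formula this gives
\begin{equation}\label{delta}
3\eo(Z)-K_Z^2=\sum_p\delta_p,\qquad
\delta_p=\sum_j(3-b_j)-1-\frac{q+q'-1}{n}.
\end{equation}
We need the following values.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
\text{type}&\frac13(1,1)&\frac13(1,2)&\frac15(1,1)&\frac15(1,2)&\frac15(1,4)
&\frac17(1,5)&\frac1{15}(1,11)\\ \hline
\delta_p&-\frac43&0&-\frac{16}5&-\frac45&\frac85&0&\frac85
\end{array}$$

Let $T$ be the torsion subgroup of the Weil divisor class group of $Z$, and
$T_0\subset T$ the subgroup of Cartier classes. Then $T$ is the character
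group of $\pi_1(Z^0)$, and $T_0$ is the character group of $H_1(Z,\Z)$.
Restriction of characters to the groups $G_p$ embeds $T/T_0$ in
$\bigoplus_p\Z/n_p$. The next lemma is standard; compare \cite[Lemma 3.3]{HK}.

\begin{lemma}\label{lattice}
There are a positive integer $N$ and an ample Weil divisor $H$ with $H^2=1/N$
such that the following hold.
\begin{enumerate}
\item Every Weil divisor is numerically an integral multiple of $H$. The
integer $N$ divides the least common multiple of the $n_p$, and
$\prod n_p=N\,|T/T_0|^2$.
\item With suitable generators of the local groups, the image $(x_p)$ of any
element of $T$ satisfies $\sum_p q_px_p^2/n_p\in\Z$.
\item If $K_Z$ is nef and $(*)$ holds, then either $K_Z\equiv3H$ and $N=d$, or
$K_Z\equiv H$ and $N=d/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lattice $\Pic(\tilde Z)/{\rm torsion}$ is unimodular. Let $R$ be the
sublattice spanned by the exceptional curves and $\bar R$ its primitive
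closure. Let $N$ be the square of a generator of $R^\perp$. The orthogonal
projection onto $(R^\perp)^*$ is surjective, which gives $H$. Moreover
$|\det\bar R|=N$, $|\det R|=\prod n_p$ and $\bar R/R\cong T/T_0$. If $n$ is a
common multiple of the $n_p$, then $nH$ is Cartier, so $n/N=nH\cdot H\in\Z$.

(2) The discriminant form at $p$ is $x\mapsto-q_px^2/n_p$, and $\bar R/R$ is
isotropic.

(3) If $K_Z\equiv\kappa H$, then $\kappa^2\cdot(d/N)=9$, and $d/N$ is an
integer by (1).
\end{proof}

\begin{lemma}\label{regular}
Let $Z=\B/\Gamma$ be a $\Q$-homology projective plane as in the Uniformization
Theorem, and let $\Gamma'\subset\Gamma$ be a normal subgroup with finite
abelian quotient. Then $b_1(\B/\Gamma')=0$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero $\Gamma'$-invariant holomorphic $1$-form $\alpha$
on $\B$ which is an eigenvector for $\Gamma/\Gamma'$. The semipositive form
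$\sqrt{-1}\,\alpha\wedge\bar\alpha$ is $\Gamma$-invariant. It defines a
nonzero class of square zero in $H^2(Z,\mathbb R)$. This contradicts $b_2(Z)=1$.
\end{proof}

\section{The lattice $\Gamma$}

In this section and the next, $Z$ satisfies the hypotheses of Theorem
\ref{main1}. Since $K_Z$ is nef and $K_Z^2>0$, it is ample, and
$Z=\B/\Gamma$ by the Uniformization Theorem.

\begin{proposition}\label{arith}
The lattice $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
Let $\tilde\Gamma\subset SU(2,1)$ be the preimage of $\Gamma$, and $\rho$ its
standard representation. Choose a torsion-free normal subgroup
$\Pi\subset\tilde\Gamma$ of finite index, and put $M=\B/\Pi$. By Weil's
rigidity theorem \cite{We}, $H^1(\Pi,\mathfrak{sl}_3)=0$. So $\rho|_\Pi$ is an
irreducible cohomologically rigid local system with trivial determinant on the
projective surface $M$. Such a local system is integral
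\cite[Theorem 1.1]{EG}, and its conjugate $\rho^\sigma$ by any
$\sigma\in{\rm Aut}(\C)$ underlies a polarized complex variation of Hodge
structure \cite[Lemma 4.5]{Si}. In particular, the traces of ${\rm Ad}\,\Pi$
are algebraic integers in a totally real number field $k$, which they generate.
By \cite[Lemma 4.1]{Mo} it suffices to prove the following: {\it if
$\rho^\sigma$ is not unitary, then $\sigma$ is the identity on $k$.}

Let $(E,\theta)$ be the graded Higgs bundle of $\rho^\sigma$. It is stable,
with trivial determinant. The variation is unique up to a shift of the grading,
so $\tilde\Gamma$ acts on $(E,\theta)$ and preserves the grading. Since
$b_2(Z)=1$, every $\tilde\Gamma$-equivariant line bundle on $M$ is numerically
a multiple of $K_M$. It is therefore ample if its degree is positive, and the
Akizuki--Nakano vanishing theorem gives:
\begin{itemize}
\item[$(\dagger)$] an equivariant line bundle of positive degree has no nonzero
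map to $\Omega^1_M$.
\end{itemize}

As $\rho^\sigma$ is not unitary, $E$ has two or three graded pieces. Suppose
that it has three, with nonzero maps $L_1\to L_2\otimes\Omega^1_M$ and
$L_2\to L_3\otimes\Omega^1_M$. Stability gives $\deg L_3<0<\deg L_1$. Then
$L_1\otimes L_2^{-1}$ or $L_2\otimes L_3^{-1}$ has positive degree, contrary
to $(\dagger)$.

So, after passing to the dual if necessary, $E=L\oplus W$ with $L$ of rank
one and $\theta:T_M\otimes L\to W$. Stability gives $\deg L>0$. Suppose that
$\theta$ has generic rank one, and let $W'$ be the saturation of its image.
Then $L\oplus W'$ is $\theta$-invariant, so $\deg W'<-\deg L$. The nonzero map
$L\otimes W'^{-1}\to\Omega^1_M$ contradicts $(\dagger)$. Hence $\det\theta$ is
a nonzero section of $K_M\otimes L^{-3}$.

Let $L_0$ be the tautological line bundle of the ball, so that $L_0^3=K_M$.
The centre of $\tilde\Gamma$ has order $3$ and acts faithfully on both $L$ and
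$L_0$. Thus one of $L\otimes L_0^{\pm1}$ descends to $Z^0$, and is numerically
an integral multiple of $H$. Write $K_Z\equiv\kappa H$ and $3L\equiv\kappa'H$.
We have shown that $\kappa'$ is an integer with
$$0<\kappa'\le\kappa,\qquad \kappa'\equiv\pm\kappa\pmod 3.$$
By Lemma \ref{lattice}(3), $\kappa$ is $1$ or $3$. So $\kappa'=\kappa$, and
$\det\theta$ has no zeros.

The period map is therefore an equivariant local biholomorphism from $\B$ to
a ball. The pulled-back metric is complete, because $M$ is compact. So the
period map is a covering, hence an isomorphism. It follows that $\rho^\sigma$
is projectively conjugate to $\rho$ or to its dual, and $\sigma$ fixes the
adjoint traces.
\end{proof}

We recall what we need from Prasad and Yeung
\cite[1.2, 1.3, 1.9, 2.2--2.5, 8.2]{PY}. It rests on \cite{BP} and applies
because $\eo(Z)\le3$.

There are a totally real field $k$, a CM extension $l/k$, and a central simple
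$l$-algebra $A$ of degree $3$ with an involution of the second kind. Let $G$
be the associated special unitary group and $\bar G$ its adjoint group; thus
$\bar G(k)\subset A^\times/l^\times$. The group $G$ is noncompact at exactly
one real place $v_0$. Either $A$ is a division algebra, or $A=M_3(l)$. In the
latter case $\Gamma$ is hermitian over $l$, and $k\ne\Q$ by cocompactness.

There are a coherent collection of parahoric subgroups $P_v\subset G(k_v)$ and
a lattice $\bar\Gamma$ with $\Gamma\subset\bar\Gamma\subset\bar G(k)$, which
contains every element of $\bar G(k)$ normalizing all the $P_v$. Put
$m=d\,[\bar\Gamma:\Gamma]$, so that $\bar\Gamma$ has orbifold Euler number
$3/m$. Prasad's volume formula reads
\begin{equation}\label{vol}
3m\mu\prod_ve'_v=I,\qquad \mu=4^{-[k:\Q]}\zeta_k(-1)L_{l|k}(-2).
\end{equation}
Here $I$ is a power of $3$, and the $e'_v$ are positive integers, almost all
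equal to $1$. If $G$ splits at $v$ and $P_v$ is an Iwahori subgroup, then
$e'_v=(q_v^2+q_v+1)(q_v+1)$, where $q_v$ is the order of the residue field. If
there is no such place, $A=M_3(l)$, and the class number of $l$ is prime to
$3$, then $I\le3$.

By \eqref{vol}, the numerator of $\mu$ is a power of $3$, and the prime-to-$3$
part of $m\prod e'_v$ divides its denominator. If $k\ne\Q$, then $(k,l)$ is one
of the forty pairs tabulated in \cite[8.2]{PY}. Those for which the numerator
of $\mu$ is a power of $3$ and the denominator is not are the following.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c||c|c|c}
&l&1/\mu&&l&1/\mu\\ \hline
\mathcal C_1&\Q(\zeta_5)&600&\mathcal C_{18}&\Q(\sqrt6,\zeta_3)&48\\
\mathcal C_2&\Q(\sqrt5,\zeta_3)&135&\mathcal C_{20}&\Q(\sqrt7,\zeta_4)&21\\
\mathcal C_3&\Q(\sqrt5,\zeta_4)&32&\mathcal C_{21}&\Q(\sqrt{33},\zeta_3)&12\\
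\mathcal C_8&\Q(\zeta_8)&128&\mathcal C_{31}&\Q(\zeta_7)&147\\
\mathcal C_{11}&\Q(\zeta_{12})&864&\mathcal C_{35}&\Q(\zeta_{20})&32
\end{array}
\end{equation}
All these fields have class number prime to $3$.

\begin{lemma}\label{galois}
Let $g\in A^\times$ represent a generator of a local group of type
$\frac1n(1,q)$, and let $\varphi\in l[t]$ be its reduced characteristic
polynomial.
\begin{enumerate}
\item The degree $[l(\zeta_n):l]$ divides $6$. If it is divisible by $3$, then
$\varphi$ is irreducible.
\item If $\varphi$ is irreducible, then $n$ divides $q^2-q+1$. If moreover
$n>3$, then $[l(\zeta_n):l]=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the roots of $\varphi$ so that the eigenvalues on the tangent space at
the fixed point are $x_1/x_3=\zeta$ and $x_2/x_3=\zeta^q$, with $\zeta$ of
order $n$. The splitting field of $\varphi$ contains $\zeta$, which proves (1).

If $\varphi$ is irreducible, some automorphism $\sigma$ over $l$ acts by
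$x_1\mapsto x_2\mapsto x_3\mapsto x_1$. Then $\sigma(\zeta)=\zeta^{q-1}$ and
$\sigma(\zeta^q)=\zeta^{-1}$, so $n$ divides $q(q-1)+1$. If $\sigma$ fixes
$\zeta$, then $q=2$ and $n=3$. So for $n>3$ the element $\sigma$ is not a
commutator, the Galois group is $C_3$, and it acts faithfully on $l(\zeta)$.
\end{proof}

Note that $q^2-q+1$ is never divisible by $2$, $5$ or $9$. The same is true of
$q^2+q+1$.

\begin{lemma}\label{refl}
Assume that $A=M_3(l)$, and let $\zeta\in l$ be a root of unity. Then
$\bar\Gamma$ contains the class of a matrix with eigenvalues $\zeta,1,1$.
\end{lemma}

\begin{proof}
Write $G=SU(V,h)$. For a non-isotropic vector $x$, let $r_x$ be the unitary map
which multiplies $x$ by $\zeta$ and fixes $x^\perp$. For a finite place $v$,
let $U_v\subset V\otimes k_v$ be the open set of non-isotropic $x$ such that
$r_x$ normalizes $P_v$.

The set $U_v$ is not empty. Indeed, take a maximal $k_v$-split torus whose
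apartment contains the facet of $P_v$. The torus stabilizes the
$(l\otimes k_v)$-line through some non-isotropic vector $x_v$. Then $r_{x_v}$
centralizes the torus, so it acts on the apartment by a translation. As it has
finite order, it acts trivially.

Fix an $\mathcal O_l$-lattice in $V$. For almost all $v$ its completion is
self-dual with stabilizer $P_v$, and $U_v$ contains all its vectors of unit
norm. So we may choose $x_v\in U_v$ with $h(x_v,x_v)=1$ for almost all $v$. By
class field theory there is an $a\in k^\times$ which equals $h(x_v,x_v)$
modulo local norms at every finite place, and has the sign of $h$ at every real
place other than $v_0$. The reciprocity law only dictates its sign at $v_0$.
Since $h$ is indefinite at $v_0$, the Hasse--Minkowski theorem gives $y\in V$
with $h(y,y)=a$.

After rescaling $x_v$, Witt's theorem gives $x_v\in G(k_v)y$. Hence the open
sets $\{g\in G(k_v):gy\in U_v\}$ are nonempty, and they contain $P_v$ for
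almost all $v$. By strong approximation some $g\in G(k)$ lies in all of them.
Then $r_{gy}$ normalizes every $P_v$.
\end{proof}

\section{The Proof of Theorem \ref{main1}}

We first determine the singularities, according to the type of $A$. Then we
construct the covers.

\subsection{The case: $A$ is a division algebra}

Let $p$ be of type $\frac1n(1,q)$. A non-central element of $A$ generates a
cubic field, so Lemma \ref{galois}(2) applies. If $n=3$, then $p$ is a cusp.
Suppose that $n>3$. Then $n$ is divisible by neither $5$ nor $9$, and
$[l(\zeta_n):l]=3$.

If $k=\Q$, then $[\Q(\zeta_n):\Q]\le6$, so $n=7$. If $k\ne\Q$, we use that $n$
divides $m$ and has a prime factor $\ge7$. By \eqref{vol} and \eqref{table},
the pair is $\mathcal C_{20}$ or $\mathcal C_{31}$, and $n$ divides $147$. The
condition $[l(\zeta_n):l]=3$ again leaves only $n=7$. The solutions of
$q^2-q+1\equiv0\pmod7$ are $q=3,5$, and both give the type $\frac17(1,5)$. By
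Lemma \ref{odd}, $Z$ is in one of the cases (1)--(4).

\begin{lemma}\label{norm}
If $A$ is a division algebra and $p$ is a cusp, then some character
$\Gamma\to C_3$ is nontrivial on $G_p$.
\end{lemma}

\begin{proof}
The reduced norm induces a homomorphism $\Gamma\to l^\times/(l^\times)^3$. If
$g$ represents a generator of $G_p$, then $g^3=a\in l$ and $\varphi=t^3-a$.
Since $\varphi$ is irreducible, $\Nrd(g)=a$ is not a cube.
\end{proof}

\subsection{The case: $A=M_3(l)$}

By Lemma \ref{refl}, $\bar\Gamma$ contains an involution. By Lemma \ref{odd},
$\Gamma$ contains none. So the involution acts freely on $\bar\Gamma/\Gamma$,
and $m$ is even. Hence the pair is one of the seven in \eqref{table} with
$1/\mu$ even.

For these pairs $1/\mu$ has no prime factor $\ge7$, while $q_v^2+q_v+1$ always
has one. So no $P_v$ at a split place is an Iwahori subgroup. Therefore
$I\le3$, and by \eqref{vol}
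$$d\ \big|\ m\ \big|\ 1/\mu .$$
As $d>1$ is odd, this excludes $\mathcal C_3$, $\mathcal C_8$ and
$\mathcal C_{35}$. We shall use that, by \eqref{delta}, if all local groups
have order $3$, then all singular points are cusps.

\medskip
Case $\mathcal C_{18}$, $\mathcal C_{21}$. Here $d=3$, so $Z$ has three cusps.
By Lemma \ref{refl}, $\bar\Gamma$ contains an element with eigenvalues
$\zeta_3,1,1$. No conjugate of it lies in $\Gamma$, since a generator of the
local group at a cusp has three distinct eigenvalues. Thus $3$ divides
$[\bar\Gamma:\Gamma]$, and $9$ divides $m$. But $m$ divides $48$, a
contradiction.

\medskip
Case $\mathcal C_{11}$. Here $d$ divides $27$. Since $[l(\zeta_9):l]=3$, Lemma
\ref{galois} shows that no local order is divisible by $9$. So all singular
points are cusps, and $Z$ is in the case (1) or (2).

\medskip
Case $\mathcal C_1$. Here $d$ divides $75$. Since $[l(\zeta_{25}):l]=5$, no
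local order is divisible by $25$. By Lemma \ref{odd}, the orders are
$$(3,3,3),\quad(5,5,5),\quad(3,3,3,5)\quad\text{or}\quad(15,15,15).$$
The first gives the case (1). For the second, the solutions of
$\sum\delta_p=0$ are the two listed in the case (5). The third has no
solution, since $\sum\delta_p$ has denominator divisible by $5$.

Consider a point of type $\frac1{15}(1,q)$. By Lemma \ref{galois}(2), $\varphi$
is reducible. So the automorphism $\zeta_{15}\mapsto\zeta_{15}^{11}$ of
$l(\zeta_{15})/l$ transposes two of the roots $x_i$. It does not move $x_3$,
since otherwise it would invert $\zeta_{15}$. Hence it exchanges $x_1$ and
$x_2$, and $q=11$. Then $\delta_p=\frac85$ at all three points, contrary to
\eqref{delta}.

\medskip
We have now obtained the list (1)--(5). We have also shown that $A$ is a
division algebra in the cases (3) and (4), and in the cases (1) and (2) unless
(b) holds.

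It remains to construct the covers. If $\Pi\subset\Gamma$ is a torsion-free
normal subgroup of index $d$, then $X=\B/\Pi$ is smooth with Euler number $3$.
It is a fake projective plane as soon as $b_1(X)=0$. By Lemma \ref{regular},
this is automatic when $\Gamma/\Pi$ is abelian.

\subsection{The case: $Z$ has three or four cusps}

Let $\mathcal K$ be the space of restrictions of the characters $\Gamma\to C_3$
to the local groups. It is a subspace of $\mathbb F_3^3$ or $\mathbb F_3^4$. By
Lemma \ref{lattice}(2), each nonzero vector of $\mathcal K$ has exactly three
nonzero coordinates.

We claim that $\mathcal K\ne0$ if $d=3$, and $\dim\mathcal K\ge2$ if $d=9$. If
(b) fails, then by Lemma \ref{norm} no coordinate vanishes identically on
$\mathcal K$, and the claim follows. If (a) fails, then the $3$-primary part of
$T$ is isomorphic to $T/T_0$, so $\mathcal K=T/T_0$. By Lemma \ref{lattice},
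$N=3$ and $|T/T_0|=3$ for $d=3$, while $N=1$ and $|T/T_0|=9$ for $d=9$. This
proves the claim.

If $d=3$, a character with nonzero image in $\mathcal K$ is faithful on all
three local groups, so its kernel is torsion-free. If $d=9$, take two
characters with independent images in $\mathcal K$. Their supports differ, for
otherwise some nonzero combination would have at most two nonzero coordinates.
So the resulting surjection $\Gamma\to C_3^2$ is faithful on all four local
groups, and its kernel is torsion-free.

\begin{remark}\label{gap}
Lemma 2.1 of the first arXiv version of \cite{K12} starts from a relation
$3L=B+\tau$, with $B$ exceptional and $\tau$ torsion of order $3^t$. It takes
the triple cover branched along $B$ of the \'etale cover defined by $\tau$,
and divides by a lift of the covering automorphism. That automorphism
multiplies the equation of the branch divisor by a primitive $3^t$-th root of
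unity. For $t>0$ its lifts therefore have order $3^{t+1}$, and the quotient is
not a triple cover of $Z$. This is why condition (a) appears.
\end{remark}

\subsection{The case: $Z$ has three points of type $\frac17(1,5)$}

Here $N=7$ and $K_Z\equiv3H$. With $\Delta=\sum\Delta_p$ we have
$\Delta^2=-\frac97$ and $K_{\tilde Z}^2=0$.

\begin{lemma}
The group $H_1(Z,\Z)$ has no element of order $7$.
\end{lemma}

\begin{proof}
Suppose that $C\subset\tilde Z$ is a $(-1)$-curve. Write $f(C)\equiv jH$ with
$j\ge1$, and $f^*f(C)=C+D$. Computing $f(C)^2$ and $K_Z\cdot f(C)$, we get
$$-D^2=1+\frac{j^2}7,\qquad -D\Delta=1+\frac{3j}7 .$$
The Cauchy--Schwarz inequality $(D\Delta)^2\le D^2\Delta^2$ gives
$j\le\frac13$, a contradiction.

So $\tilde Z$ is minimal with $K^2=p_g=q=0$. It is therefore elliptic over
$\PP^1$. Let $F$ be a general fibre and $m_i$ the multiplicities of the
multiple fibres. Then
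$$K_{\tilde Z}\equiv\Big(-1+\sum\big(1-\tfrac1{m_i}\big)\Big)F,\qquad
H_1(\tilde Z,\Z)\cong\Big(\bigoplus\Z/m_i\Big)\Big/\langle(1,\dots,1)\rangle$$
(see \cite{Do}). If this group has $7$-torsion, two of the $m_i$ are divisible
by $7$. An exceptional $(-3)$-curve $E$ has $K_{\tilde Z}E=1$, so $FE$ is a
positive multiple of $7$. Then $K_{\tilde Z}E\ge\frac57\cdot7$, a contradiction.
\end{proof}

By Lemma \ref{lattice}(1), $|T/T_0|=7$. Hence the $7$-primary part of $T$ is
$C_7$, and it embeds in $(\Z/7)^3$. Since $-1$ is not a square modulo $7$,
Lemma \ref{lattice}(2) shows that a generator is nonzero at all three points.
Its kernel $\Pi$ is torsion-free of index $7$, and $\B/\Pi$ is a fake
projective plane. Note that $\Pi$ is a characteristic subgroup of $\Gamma$.

\subsection{The case: $Z$ has three cusps and one point of type $\frac17(1,5)$}

By Lemmas \ref{norm} and \ref{lattice}(2), some character $\Gamma\to C_3$ is
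nontrivial at all three cusps. Let $\Gamma'$ be its kernel, and
$Y=\B/\Gamma'$. The singularities of $Y$ are three points of type
$\frac17(1,5)$. Since $\eo(Y)=\frac37$, the Euler number of $Y$ is $3$. By
Lemma \ref{regular}, $Y$ is a $\Q$-homology projective plane.

The previous subsection gives a characteristic subgroup $\Pi\subset\Gamma'$ of
index $7$ such that $\B/\Pi$ is a fake projective plane. Then $\Pi$ is normal
in $\Gamma$, of index $21$. If $\Gamma/\Pi$ were abelian, $\Gamma$ would have a
character of order $7$ which is nontrivial at exactly one singular point. This
is excluded by Lemma \ref{lattice}(2). So $\Gamma/\Pi=7:3$, and Theorem
\ref{main1} is proved.

\section{Proof of Theorem \ref{main2}}

The elliptic curve
$$y^2+(1-t)xy-ty=x^3-tx^2$$
has the point $P=(0,0)$ of order $5$, and discriminant $t^5(t^2-11t-1)$. It
defines the semistable fibration with fibres of type $I_5$ over $t=0,\infty$
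and two fibres of type $I_1$ \cite{Be}. Let $S\to\PP^1$ be the relatively
minimal model of its base change by $t=w^5$. Then $S$ has two fibres of type
$I_{25}$ and ten of type $I_1$. So $e(S)=60$, $\chi(\mathcal O_S)=5$ and
$K_S^2=q(S)=0$. The five torsion sections $jP$ are pairwise disjoint
$(-5)$-curves.

Number the components of each $I_{25}$ cyclically, starting from the identity
component $\Theta_0$. Let $P$ meet $\Theta_a$ over $w=0$ and $\Theta_b$ over
$w=\infty$. Both $a$ and $b$ are multiples of $5$. As $P$ has height zero, the
height formula \cite{Sh} gives
$$10=\frac{a(25-a)}{25}+\frac{b(25-b)}{25}.$$
Each summand is $0$, $4$ or $6$, so $a$ and $b$ are both nonzero.

Let $\alpha$ be the automorphism $(w,x,y)\mapsto(\zeta_5w,x,y)$ of $S$, and
$\beta$ the translation by $P$. They commute and have order $5$. The
automorphism $\alpha$ has odd order and preserves $\Theta_0$, so it preserves
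every component of the two fibres of type $I_{25}$. Hence $g=\alpha\beta$
rotates these two cycles nontrivially. It moves all other fibres. So
$\langle g\rangle\cong C_5$ acts freely.

Put $\tilde Z=S/\langle g\rangle$. Then $K_{\tilde Z}^2=0$, $e(\tilde Z)=12$
and $q(\tilde Z)=0$. Hence $p_g(\tilde Z)=0$ and $b_2(\tilde Z)=10$. The
surface $\tilde Z$ is elliptic over the $t$-line, with two multiple fibres,
each of type $I_5$ and multiplicity $5$.

The five torsion sections are permuted cyclically by $g$. Their image is a
smooth rational curve $E$ with $E^2=-5$, and $EF=5$ for a general fibre $F$.
The sections meet only the components $\Theta_{5j}$, so $E$ meets only one
component of each multiple fibre. The other four components form a chain of
$(-2)$-curves disjoint from $E$.

Contract $E$ and the two chains. We obtain a $\Q$-homology projective plane $Z$
with singularities $2\times\frac15(1,4)+\frac15(1,1)$. From
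$f^*K_Z=K_{\tilde Z}+\frac35E$ we get
$$K_Z^2=\frac95,\qquad f^*K_Z\cdot F=3,\qquad \eo(Z)=\frac35 .$$
So $K_Z$ is ample and $(*)$ holds with $d=5$.

Suppose that $Z=X/G$ for a fake projective plane $X$. A curve fixed pointwise
by a nontrivial element of $G$ would be smooth and totally geodesic, hence of
negative self-intersection. This is impossible as $b_2(X)=1$. So $X\to Z$ is
\'etale over $Z^0$, and $|G|=9/K_Z^2=5$. As $X$ is smooth, the corresponding
character is nontrivial at all three singular points. By Lemma
\ref{lattice}(2), the congruence $x^2+y^2\equiv z^2\pmod5$ has a solution with
$xyz\not\equiv0$. But the nonzero squares modulo $5$ are $\pm1$, so there is no
such solution. This proves Theorem \ref{main2}.

\section{$\Q$-homology projective planes with prescribed singularities}

We now deduce Theorem \ref{main3}.

(1) Suppose that $Z$ has $a$ cusps and $b$ points of type $\frac17(1,5)$. By
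\eqref{delta},
$$K_Z^2=3\eo(Z)=9-2a-\frac{18}7b.$$
This number is nonnegative, and by Lemma \ref{lattice}(1) the integer
$3^a7^bK_Z^2$ is a square. For
$$(a,b)=(1,0),\ (2,0),\ (0,1),\ (1,1),\ (2,1),\ (0,2),\ (1,2)$$
it equals $21$, $45$, $45$, $93$, $153$, $189$, $273$ respectively, and none
of these is a square. The remaining pairs are $(3,0)$, $(4,0)$, $(0,3)$ and
$(3,1)$. They satisfy $(*)$ with $d=3$, $9$, $7$ and $21$.

(2) By Noether's formula, $K^2$ and $\eo$ of a $\Q$-homology projective plane
depend only on its singularities. The surface $\PP^2/G$ satisfies $(*)$ with
$d=|G|$, hence so does $Z$.

(3) If the common order is $n$, then $\eo(Z)=3/n$, and $(*)$ holds with $d=n$.

\begin{remark}
By (2), if $G$ acts on $\PP^2$ with isolated fixed points and
$|G|\notin\{1,3,5,7,9,21\}$, then no $\Q$-homology projective plane with nef
canonical class has the singularities of $\PP^2/G$. For $|G|=5$ these
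singularities are the second set in Theorem \ref{main1}(5).
\end{remark}

\begin{thebibliography}{KNS}

\bibitem[APY]{APY} A. Akhmedov, B. D. Park, S.-K. Yeung, {\it Symplectic
configurations on Dolgachev surfaces and exotic four-manifolds},
arXiv:2612.04852.

\bibitem[Be]{Be} A. Beauville, {\it Les familles stables de courbes elliptiques
sur $\PP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris
{\bf 294} (1982), 657--660.

\bibitem[BP]{BP} A. Borel, G. Prasad, {\it Finiteness theorems for discrete
subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES
{\bf 69} (1989), 119--171.

\bibitem[CS]{CS} D. Cartwright, T. Steger, {\it Enumeration of the 50 fake
projective planes}, C. R. Math. Acad. Sci. Paris {\bf 348} (2010), 11--13.

\bibitem[Do]{Do} I. Dolgachev, {\it Algebraic surfaces with $q=p_g=0$}, in:
Algebraic Surfaces (C.I.M.E. 1977), Liguori, Napoli, 1981, 97--215.

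\bibitem[EG]{EG} H. Esnault, M. Groechenig, {\it Cohomologically rigid local
systems and integrality}, Selecta Math. {\bf 24} (2018), 4279--4292.

\bibitem[Hi]{Hi} F. Hirzebruch, {\it Arrangements of lines and algebraic
surfaces}, in: Arithmetic and Geometry II, Progr. Math. {\bf 36},
Birkh\"auser, 1983, 113--140.

\bibitem[HK]{HK} D. Hwang, J. Keum, {\it The maximum number of singular points
on rational homology projective planes}, J. Algebraic Geom. {\bf 20} (2011),
495--523.

\bibitem[K06]{K06} J. Keum, {\it A fake projective plane with an order 7
automorphism}, Topology {\bf 45} (2006), 919--927.

\bibitem[K08]{K08} J. Keum, {\it Quotients of fake projective planes}, Geom.
Topol. {\bf 12} (2008), 2497--2515.

\bibitem[K12]{K12} J. Keum, {\it Toward a geometric construction of fake
projective planes}, Rend. Lincei Mat. Appl. {\bf 23} (2012), 137--155.
Statements are quoted from the first version of arXiv:1010.0286.

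\bibitem[Kl]{Kl} B. Klingler, {\it Sur la rigidit\'e de certains groupes
fondamentaux, l'arithm\'eticit\'e des r\'eseaux hyperboliques complexes, et les
``faux plans projectifs''}, Invent. Math. {\bf 153} (2003), 105--143.

\bibitem[KNS]{KNS} R. Kobayashi, S. Nakamura, F. Sakai, {\it A numerical
characterization of ball quotients for normal surfaces with branch loci},
Proc. Japan Acad. Ser. A {\bf 65} (1989), 238--241.

\bibitem[Li]{Li} R. Livn\'e, {\it On certain covers of the universal elliptic
curve}, Ph.D. thesis, Harvard University, 1981.

\bibitem[Mo]{Mo} G. D. Mostow, {\it On a remarkable class of polyhedra in
complex hyperbolic space}, Pacific J. Math. {\bf 86} (1980), 171--276.

\bibitem[PY]{PY} G. Prasad, S.-K. Yeung, {\it Fake projective planes}, Invent.
Math. {\bf 168} (2007), 321--370; Addendum, {\bf 182} (2010), 213--227.
Numbering follows the revised version, arXiv:math/0512115.

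\bibitem[RS]{RS} A. W. Reid, M. Stover, {\it Complex hyperbolic 2-orbifolds
with isolated singularities}, arXiv:2504.20188.

\bibitem[Sh]{Sh} T. Shioda, {\it On the Mordell--Weil lattices}, Comment. Math.
Univ. St. Pauli {\bf 39} (1990), 211--240.

\bibitem[Si]{Si} C. Simpson, {\it Higgs bundles and local systems}, Publ. Math.
IH\'ES {\bf 75} (1992), 5--95.

\bibitem[We]{We} A. Weil, {\it On discrete subgroups of Lie groups II}, Ann. of
Math. {\bf 75} (1962), 578--602.

\bibitem[Ye]{Ye} S.-K. Yeung, {\it Integrality and arithmeticity of co-compact
lattice corresponding to certain complex two-ball quotients of Picard number
one}, Asian J. Math. {\bf 8} (2004), 107--130.

\end{thebibliography}
\end{document}
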